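# List decoding over constrained arbitrarily varying channels: the capacity, and explicit codes that achieve it

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the list-decoding capacity of the finite arbitrarily varying channel (AVC) with input and state constraints, for every list size. The formula is single-letter. It holds at every jamming budget except one critical value, where we show that it can fail. We prove the corresponding result for multiple-access channels with any number of senders. For one sender we also give explicit capacity-achieving codes. They are encoded and decoded in linear time for any fixed error probability, and in nearly linear time with polynomially small error. This is new even for unique decoding.

## 1. Introduction

### 1.1 Model

There are $G\ge1$ independent senders with input alphabets $\mathcal X_g$. Put $\mathcal X=\prod_g\mathcal X_g$. The channel $W(y|x,s)$ is memoryless, all alphabets are finite, and logarithms are natural.

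Every codeword of sender $g$ must have its type in a compact convex set $\mathcal P_g$ with nonempty interior in the probability simplex.

The jammer knows the code but not the transmitted words. It chooses any *admissible* state sequence, meaning one whose cost $\frac1n\sum_i\ell(s_i)$ is at most $\Lambda$. The cost may be vector-valued. Inequalities are then coordinatewise, and $\Lambda\pm\delta$ means $\Lambda\pm(\delta,\dots,\delta)$. We assume that some state distribution has expected cost strictly below $\Lambda$ in every coordinate.

The receiver outputs at most $L$ message tuples and errs if the transmitted tuple is missing. There is no shared randomness. The capacity region is the closure of the set of rates achievable with error tending to zero uniformly over admissible state sequences. For $G=1$ we write $C_L(\Lambda)$ for the capacity.

Our converse allows stochastic encoders and average error. Our codes are *seeded*: each sender draws a private uniform seed, the receiver lists seeds together with messages, and the error is small for every message. Treating the seed as part of the message gives a deterministic code with small average error. The results therefore hold under all these conventions.

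### 1.2 Previous results

For one sender, Csiszár and Narayan [CN] found $C_1(\Lambda)$ except at one critical budget. Blinovsky, Narayan and Pinsker [BNP] and Hughes [H] solved list decoding without constraints. With a state constraint, Sarwate and Gastpar [SG] gave bounds that do not match.

Zhang, Jaggi and Budkuley [ZJB] introduced time-sharing into this problem. They identified the threshold for positive capacity and proved the lower bound in Theorem 1, without a bound on the time-sharing alphabet. Their matching upper bound is conditional on a combinatorial conjecture. Their open problems include the capacity, a cardinality bound, the multiple-access extension, and efficient codes.

For two senders, unique decoding was treated by Ahlswede and Cai [AC] and, with constraints, by Pereg and Steinberg [PS]. Cai [C] solved list decoding without constraints and left the constrained case open. Zhang [Z] gave inner and outer bounds for it that do not match.

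Guruswami and Smith [GS] constructed efficient capacity-achieving codes for the binary additive AVC. Later work, such as [KSS], treats stronger bit-flipping adversaries. I know of no efficient capacity-achieving construction for general state-constrained AVCs, even when $L=1$.

### 1.3 Results

A *profile* $\pi$ consists of a probability vector $(w_t)_{t\in\mathcal T}$ with finitely many entries, all positive, and input distributions $P_{g,t}$ with $\sum_tw_tP_{g,t}\in\mathcal P_g$. Put $P_t=\prod_gP_{g,t}$. For nonempty $A\subseteq[G]$, let
$$I_A(\pi,\Lambda)=\min I(X_A;Y\mid X_{A^c},T).$$
The minimum is over laws $w_tP_t(x)Q(s|t)W(y|x,s)$ with $\mathbb E\ell(S)\le\Lambda$. When $G=1$ we omit $A$.

First let $G=1$ and let the cost be scalar. A *symmetrizer* is a kernel $U(s|x_1,\dots,x_L)$ for which $\sum_sW(y|x_0,s)U(s|x_1,\dots,x_L)$ is symmetric in $x_0,\dots,x_L$. Let $\lambda(P)$ be the least expected cost of a symmetrizer whose inputs are i.i.d. $P$, or $\infty$ if there is no symmetrizer. Put
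$$\lambda(\pi)=\sum_tw_t\lambda(P_t),\qquad \Lambda^*=\sup_\pi\lambda(\pi).$$

**Theorem 1 (capacity).** For every $L$ and every $\Lambda\ne\Lambda^*$,
$$C_L(\Lambda)=\sup\{I(\pi,\Lambda):\ \lambda(\pi)>\Lambda,\ |\mathcal T|\le|\mathcal X|+1\},$$
where the empty supremum is $0$.

Now allow any $G$ and vector costs. Adapting the bipartite graphs of [C], define a *configuration* to be a $G$-partite hypergraph $(V,\mathcal E)$ with $L+1$ distinct edges and no isolated vertices. Each edge contains one vertex from each part. Given $T=t$, let the variables $X_v$ be independent, with law $P_{g,t}$ for $v$ in part $g$.

Call $\pi$ *$\Lambda$-symmetrizable* if some configuration has kernels $U_e(s|t,x_{V\setminus e})$, for $e\in\mathcal E$, such that each has expected cost at most $\Lambda$ and
$$\sum_sW(y|x_e,s)\,U_e(s|t,x_{V\setminus e})\quad\text{does not depend on }e,\text{ for all }t,x_V,y.\tag{1}$$
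Let $\mathcal R(\Lambda)$ be the closure of the union, over profiles that are not $\Lambda$-symmetrizable, of the sets
$$\Big\{R\ge0:\ \sum_{g\in A}R_g\le I_A(\pi,\Lambda)\text{ for all nonempty }A\Big\}.$$

**Theorem 2 (any number of senders).** Let $R$ have positive coordinates.

1. If $R\in\mathcal R(\Lambda)$, then $R$ is in the capacity region.
2. If $R$ is in the capacity region, then $R\in\mathcal R(\Lambda-\delta)$ for all small $\delta>0$.

Consequently, on each line of budgets parallel to $(1,\dots,1)$, the capacity region and $\mathcal R(\Lambda)$ have the same positive vectors at all but countably many budgets.

**Theorem 3 (explicit codes).** Let $G=1$, let $\pi$ be a profile that is not $\Lambda$-symmetrizable, and let $0<R<I(\pi,\Lambda)$. There is a constant $\kappa$ with the following property. For all large $n$ and all $\varepsilon\in[\kappa/n,1/2]$, there is a seeded code of length $n$, rate at least $R$, list size $L$ and error at most $\varepsilon$, such that:

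- its tables are constructed deterministically in time $n^\kappa$;
- the seed has at most $\kappa\log(1/\varepsilon)$ bits;
- on a word RAM holding the tables, encoding takes time $\kappa n$ and decoding takes time $n\varepsilon^{-\kappa}$.

Thus, for any $a>0$, every rate below the capacity in Theorem 1 is achieved with decoding time $n^{1+a}$ and error $n^{-\Omega(1)}$. The constant $\kappa$ depends on the channel, $L$ and the gap to capacity, and is not optimized. For the binary additive channel, [GS] obtains a much smaller error probability.

Theorems 1–3 answer the four questions of [ZJB] listed above, apart from exceptional budgets and senders of rate zero. Section 7 shows that the exception in Theorem 1 is necessary.

## 2. The converse

After conditioning on an event of constant probability, every code has nearly independent pairs of coordinates. Its coordinate marginals then form one profile that governs both the symmetrizing attack and the memoryless attack.

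The conditioning lemma is a known form of Ahlswede's wringing [A], also called pinning [M, RT].

**Lemma 4.** Let $X$ be a random word in $\mathcal X^n$ and let $h\ge1$. There is an event $E$, which specifies the letters at fewer than $h$ positions, with
$$\Pr(E)\ge\tfrac12|\mathcal X|^{-h},\qquad \frac1{n^2}\sum_{i,j}I(X_i;X_j\mid E)\le\frac{2\log|\mathcal X|}{h}.$$

*Proof.* Take independent uniform positions $i_1,i_2,\dots$ and put $a_r=\mathbb E\,H(X_{i_{r+1}}|X_{i_1},\dots,X_{i_r})$. Then $0\le a_r\le\log|\mathcal X|$ and
$$a_r-a_{r+1}=\mathbb E\,I(X_{i_{r+1}};X_{i_{r+2}}\mid X_{i_1},\dots,X_{i_r}).$$
So for some $r<h$ and some fixed $i_1,\dots,i_r$, the average conditional mutual information is at most $(\log|\mathcal X|)/h$. By Markov's inequality, the values of $(X_{i_1},\dots,X_{i_r})$ for which it is at most twice this have total probability at least $1/2$. Take the most likely such value. ∎

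**Proof of Theorem 2(2).** Since $\mathcal R(\Lambda-\delta)$ is closed, we may assume that $R$ is achieved by codes with message sets $\mathcal M_g$ and errors $\varepsilon_n\to0$.

Apply Lemma 4 to the joint input, with a large constant $h$ chosen below. Put $\alpha=\frac12|\mathcal X|^{-h}$ and condition on $E$ from now on. Then:

- The senders are still independent, because $E$ is an intersection of events of the individual senders.
- The error under any admissible state sequence is at most $\varepsilon_n/\alpha$.
- Each message of sender $g$ has probability at most $1/(\alpha|\mathcal M_g|)$.

Let $P_{g,i}$ be the law of the $i$th letter of sender $g$. By convexity of $\mathcal P_g$, these laws form a profile $\pi$ with $\mathcal T=[n]$ and uniform weights.

*Step 1: for large $n$, $\pi$ is not $(\Lambda-\delta)$-symmetrizable.* Suppose it is, with configuration $(V,\mathcal E)$ and kernels $U_e$. For each vertex $v$, independently draw a message and codeword $(M_v,X_v)$ from the conditioned law of its sender. In experiment $e$, transmit $X_e$ and draw the states $S_i\sim U_e(\cdot|i,X_{V\setminus e,i})$, independently given the codewords.

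The expected cost of $S$ is at most $\Lambda-\delta$. For $i\ne j$, data processing gives
$$I(S_i;S_j)\le(L+1)\,I(X_i;X_j\mid E).$$
By Pinsker's inequality, the costs of $S_i$ and $S_j$ have covariance $O(\sqrt{I(S_i;S_j)})$ in each coordinate. Each coordinate of the cost of $S$ therefore has variance $O(1/n+h^{-1/2})$, with a constant independent of the code. By Chebyshev's inequality we can fix $h$ so that, for large $n$, $S$ is inadmissible with probability at most $1/(4(L+1))$.

Since $S$ is independent of $(M_e,X_e)$, the error probabilities of the $L+1$ experiments sum to at most $1/4+o(1)$.

By (1), however, the law of $((M_v,X_v)_{v\in V},Y)$ is the same in every experiment. The $L+1$ tuples $M_e$ are distinct with probability $1-o(1)$, and then the list omits at least one. So the error probabilities sum to at least $1-o(1)$, a contradiction.

*Step 2: the rate bounds.* Fix $A$. Draw the states independently from the laws $Q(\cdot|i)$ that attain $I_A(\pi,\Lambda-\delta)$. The sequence is admissible with probability $1-O(1/n)$, so the error is $o(1)$.

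Put $\mathcal M_A=\prod_{g\in A}\mathcal M_g$. We have $H(M_A|X_{A^c})\ge\log|\mathcal M_A|-O(1)$. Fano's inequality for lists gives $H(M_A|Y)\le\log(2L)+o(1)\log|\mathcal M_A|$. The channel averaged over the states is memoryless, so
$$(1-o(1))\log|\mathcal M_A|\le I(M_A;Y|X_{A^c})\le\sum_iI(X_{A,i};Y_i|X_{A^c,i})=nI_A(\pi,\Lambda-\delta).$$
With Step 1, this gives $(1-o(1))R\in\mathcal R(\Lambda-\delta)$. Hence $R\in\mathcal R(\Lambda-\delta)$. ∎

## 3. Three decoding lemmas

Fix a profile $\pi$ that is not $\Lambda$-symmetrizable, and rates with $\sum_{g\in A}R_g<I_A(\pi,\Lambda)$ for all $A$.

For fixed $\mathcal T$, the symmetrizable profiles form a closed set and each $I_A$ is lower semicontinuous. Both facts hold because the kernels range over compact sets. After a small perturbation, we may therefore assume that $w$ is rational, that each $P_{g,t}$ has positive dyadic entries, and that $\sum_tw_tP_{g,t}$ is interior to $\mathcal P_g$.

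Fix a word $\mathbf t\in\mathcal T^n$ of type $w+O(1/n)$. A random input is *fresh* if its letters are independent with laws $P_{t_i}$.

For a finite set $\mathcal Z$, let $\mathcal J(\mathcal Z)$ be the compact set of laws
$$J(t,x,z,y)=w_tP_t(x)\sum_sQ(z,s|t)W(y|x,s),\qquad\mathbb E\ell(S)\le\Lambda.\tag{2}$$
For words $x,y,z$, let $\Delta(x,y|z)$ be the $\ell_1$ distance from the joint type of $(\mathbf t,x,z,y)$ to $\mathcal J(\mathcal Z)$. Write $\Delta(x,y)$ when $z$ is absent. Changing the words at one position changes $\Delta$ by at most $2/n$.

**Lemma 5 (typicality).**

(a) For each $\gamma>0$ and $\mathcal Z$, there are $\delta,c>0$ such that the following holds for large $n$. Fix $z$ and a state sequence of cost at most $\Lambda+\delta$. Let $X$ be fresh and let $Y$ be the output. Then the expected joint type is within $\gamma/2$ of $\mathcal J(\mathcal Z)$, and $\Pr[\Delta(X,Y|z)>\gamma]\le e^{-cn}$.

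(b) Let $r<I_A(\pi,\Lambda)$. For small $\gamma$, large $n$, any fixed $x_{A^c}$ and $y$, and fresh $X_A$,
$$\Pr[\Delta((X_A,x_{A^c}),y)\le3\gamma]\le e^{-rn}.$$

*Proof.* (a) The expected type has the form (2), with $w$ replaced by the type of $\mathbf t$ and $\Lambda$ by $\Lambda+\delta$. Compactness gives the first claim, and Hoeffding's inequality gives the second.

(b) By the method of types, a given joint type $J$ occurs with probability at most $\exp(-nI_J(X_A;Y|X_{A^c},T))$. This information is uniformly continuous in $J$, and is at least $I_A(\pi,\Lambda)$ on the laws (2). There are polynomially many types. ∎

Given a family of input words $x(m)$, the *guarded decoder* outputs $m$ if
$$\Delta(x(m),y)\le\gamma\quad\text{and}\quad\Delta(x(m'),y)>3\gamma\ \text{ for all }m'\ne m.$$
If there is no such $m$, it outputs $\bot$.

The next lemma is the key to both constructions. A guarded decoder run with the wrong codebook may output a false message, but that message is essentially fixed before the true codeword is drawn.

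**Lemma 6 (rigidity).** Let $Z_1,\dots,Z_n$ be independent. Suppose the $i$th letters of $y$ and of every $x(m)$ are functions of $Z_i$. Then there is a fixed $m^*$ such that the guarded decoder outputs $m^*$ or $\bot$ with probability at least $1-2e^{-\gamma^2n/4}$.

*Proof.* Let $B_m$ be the set of values of $Z$ on which the output is $m$, and let $p_m=\Pr(B_m)$. For $m\ne m'$, the quantity $\Delta(x(m),y)$ is at most $\gamma$ on $B_m$ and exceeds $3\gamma$ on $B_{m'}$. So these sets are at Hamming distance more than $\gamma n$.

If two sets are at distance more than $\gamma n$, then one has probability at most $e^{-\gamma^2n/2}$. This follows from McDiarmid's inequality applied to the distance from the first set. In particular, the product of their probabilities is at most $e^{-\gamma^2n/2}$.

Split the messages into two classes by fair coin flips, and apply this bound to the two unions of sets $B_m$. Averaging over the split gives
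$$\sum_{m\ne m'}p_mp_{m'}\le4e^{-\gamma^2n/2}.$$
Let $p=\sum_mp_m$ and let $m^*$ maximize $p_m$. The left side equals $\sum_mp_m(p-p_m)$, which is at least $(p-p_{m^*})^2$. ∎

The last lemma is a version of the disambiguation test of [CN, H].

**Lemma 7 (separation).** There is $\eta>0$ such that, for every configuration and all words $(x_v)_{v\in V}$ and $y$, some edge $e$ has $\Delta(x_e,y|x_{V\setminus e})>\eta$.

*Proof.* Each edge defines through (2) a compact set of laws of $(T,X_V,Y)$. Suppose a law $J$ lies in all these sets.

Every vertex belongs to an edge. So, given $T$, each $X_v$ has its prescribed law and is independent of the collection of all other inputs. Thus $X_V$ has the prescribed product law, which has full support.

Let $U_e$ be the conditional law of $S$ given $(T,X_{V\setminus e})$ in the representation (2) for $e$. Its cost is at most $\Lambda$, and the sum in (1) equals $J(y|t,x_V)$ for every $e$. This contradicts non-symmetrizability.

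The compact sets therefore have empty intersection, so the largest of the distances to them is bounded away from zero. There are only finitely many configurations up to isomorphism. ∎

## 4. Achievability for any number of senders

**Proof of Theorem 2(1).** By taking limits, it suffices to treat the profile and rates of Section 3. Choose $\gamma$ so that, for each $A$, Lemma 5(b) holds with some $r>\sum_{g\in A}R_g$.

*The code.* Each sender has $K>L$ seeds. For each sender $g$ and each seed, draw an independent codebook of $\lceil e^{nR_g}\rceil$ independent fresh words. If the selected word violates the input constraint, the sender transmits a fixed legal word instead, and we count an error.

The receiver runs the guarded decoder for each seed vector $k\in[K]^G$, using all tuples of words from the corresponding codebooks. If the output is a message tuple $m$, call $(k,m)$ a *candidate*. Identify it with the edge $\{(g,k_g,m_g):g\in[G]\}$.

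A candidate $e$ *survives* if $\Delta(x_e,y|x_{V\setminus e})\le\eta$ in every configuration that it forms with $L$ other candidates. The receiver outputs the survivors. By Lemma 7 there are at most $L$.

*One tuple of seeds.* Fix an admissible $s$, a message tuple $m$, and a tuple $(k^0;k^1,\dots,k^L)$ of distinct seed vectors. Call $k^0$ its *head*, and transmit $(k^0,m)$. Say that the tuple *fails* if any of the following occurs:

1. A selected word violates its input constraint.
2. $(k^0,m)$ is not a candidate.
3. The vectors $k^1,\dots,k^L$ all produce candidates, and $(k^0,m)$ fails the test against them.

Condition on all codebooks except the $G$ used by the head. We claim that the failure probability is at most $e^{-2cn}$ for large $n$, with $c>0$ independent of $K$.

Events 1 and 2 are exponentially unlikely by Hoeffding's inequality and Lemma 5. For event 2, group the wrong message tuples by the set $A$ on which they differ from $m$.

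For event 3, condition further on all words except the transmitted ones $X$. The pairs $Z_i=(X_i,Y_i)$ are independent, and every codeword is either fixed or a component of $X$. Apply Lemma 6 to each of $k^1,\dots,k^L$. Except with exponentially small probability, each produces either nothing or one fixed candidate. The words of these fixed candidates outside the transmitted edge form a fixed $z$. Lemma 5(a), with tolerance $\eta$, now proves the claim.

*All tuples at once.* Call a tuple *bad* for $(s,m)$ if its failure probability over the channel noise exceeds $e^{-cn}$. Badness depends only on the codebooks that the tuple uses. By Markov's inequality it has probability at most $e^{-cn}$, even given all codebooks not used by the head.

A *chain* is a sequence of tuples in which each head uses no codebook used by an earlier tuple. A given chain of length $j$ is entirely bad with probability at most $e^{-cnj}$.

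Let $K\le e^{cn/(2G(L+1))}$. Then there are at most $e^{cnj/2}$ chains of length $j$, and there are $e^{O(n)}$ pairs $(s,m)$. For a large constant $j$, with probability tending to one, no pair $(s,m)$ has a chain of $j$ bad tuples. Fix such codebooks.

For each $(s,m)$, take a maximal chain of bad tuples. It uses at most $jG(L+1)$ codebooks, and the head of every bad tuple uses one of them. The error probability for $(s,m)$ is therefore at most
$$\frac{jG(L+1)}K+K^{GL}e^{-cn}.\tag{3}$$
For the largest permitted $K$, this is exponentially small. ∎

**The last assertion of Theorem 2.** The closed sets $\mathcal R(\Lambda+u)$ decrease with $u$. For each rational open ball $O$, let $u_O$ be the supremum of the $u$ for which $\mathcal R(\Lambda+u)$ meets $O$.

Suppose $u$ is none of these countably many numbers, and $R\in\mathcal R(\Lambda+u-\delta)$ for all small $\delta>0$. Then $u_O>u$ for every rational ball containing $R$. Every such ball meets $\mathcal R(\Lambda+u)$, so $R\in\mathcal R(\Lambda+u)$. ∎

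## 5. Proof of Theorem 1

*The two notions of symmetrizability agree.* For $G=1$, a configuration consists of $L+1$ singleton edges. A symmetrizer for each $t$ gives kernels satisfying (1).

Conversely, given such kernels, average the common channel in (1) over all permutations of $x_0,\dots,x_L$. Express each term using the kernel of the position that holds $x_0$. The average is symmetric and has the form $\sum_sW(y|x_0,s)U(s|t,x_1,\dots,x_L)$. The expected cost of $U$ is the mean of the costs of the original kernels.

Thus $\pi$ is $\Lambda$-symmetrizable exactly when $\lambda(\pi)\le\Lambda$. Put $F(\Lambda)=\sup\{I(\pi,\Lambda):\lambda(\pi)>\Lambda\}$. For small $\delta>0$, Theorem 2 gives
$$F(\Lambda)\le C_L(\Lambda)\le F(\Lambda-\delta).$$

*The bounds meet.* If $\Lambda>\Lambda^*$, both bounds vanish for small $\delta$. Suppose $\Lambda<\Lambda^*$, and fix $\pi_0$ with $\lambda(\pi_0)>\Lambda$.

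Let $\lambda(\pi)>\Lambda-\delta$. Form $\pi'$ by time-sharing between $\pi$ and $\pi_0$, giving $\pi_0$ weight $a=\delta/(\lambda(\pi_0)-\Lambda)$. If $\lambda\equiv\infty$, take $a=0$ and $\pi'=\pi$. Then $\lambda(\pi')>\Lambda$.

A state law of cost at most $\Lambda$ for $\pi'$ has cost at most $\Lambda+O(\delta)$ on the $\pi$ part. The function $I(\pi,\cdot)$ is convex on $[\min\ell,\infty)$ and takes values in $[0,\log|\mathcal X|]$. Since $\Lambda>\min\ell$, it is Lipschitz near $\Lambda$, uniformly in $\pi$. Hence
$$F(\Lambda)\ge(1-a)I(\pi,\Lambda+O(\delta))\ge I(\pi,\Lambda-\delta)-O(\delta).$$
Taking the supremum over $\pi$ and letting $\delta\to0$ gives $C_L(\Lambda)=F(\Lambda)$.

*Cardinality.* Fix $\pi$. By Lagrange duality there is $\mu\ge0$ such that $I(\pi,\Lambda)=\sum_tw_t\chi(P_t)$, where
$$\chi(P)=\min_Q\big[I_{P,Q}(X;Y)+\mu(\mathbb E_Q\ell-\Lambda)\big].$$
For any other weights $w'$, weak duality shows that $\sum_tw'_t\chi(P_t)$ is a lower bound on the corresponding $I$.

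Maximize this sum over $w'\ge0$, keeping $\sum_tw'_tP_t$ and $\sum_tw'_t\lambda(P_t)$ at their original values. Omit the second constraint if $\lambda\equiv\infty$. This is a bounded linear program with at most $|\mathcal X|+1$ equations. An optimal vertex has at most $|\mathcal X|+1$ nonzero weights. ∎

## 6. Explicit codes: proof of Theorem 3

As in [GS], we concatenate codes and hide the blocks with a seed-dependent interleaver. Here the seed is never sent separately, and the receiver tries every seed. Lemma 6, applied at constant block length, controls what the wrong seeds produce.

### 6.1 Constants and component codes

Take $\pi$ as in Section 3, and choose $R<R'<r<I(\pi,\Lambda)$. Take $\gamma$ from Lemma 5(b). Take $\delta$ from Lemma 5(a) for this $\gamma$, with $z$ absent. Take $\eta$ from Lemma 7.

We use the following result of Spielman [S] and Guruswami and Indyk [GI]. For every rate below one, there are $\zeta>0$ and polynomial-time constructible binary codes of at least that rate that can be encoded, and decoded from a fraction $\zeta$ of errors, in linear time. Juxtaposing and padding provide all large lengths. Fix such a family with rate greater than $R/R'$.

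Let $\nu=|\mathcal T||\mathcal X|^{L+1}|\mathcal Y|$. Choose $\xi>0$ so that
$$4\xi\le\zeta,\qquad(3\nu+8+14L)\xi\le\eta/2,\tag{4}$$
and so that every distribution within $\ell_1$ distance $2\nu\xi$ of $\sum_tw_tP_t$ satisfies the input constraint.

Choose a large constant $b$ and a word $t_1,\dots,t_b$ of type $w$. Let $\Sigma=\{0,1\}^{\lceil bR'/\log2\rceil}$. Applying the binary code to each bit coordinate gives an *outer code* over $\Sigma$, with the same rate and error tolerance.

The $P_t$ are dyadic. So there is a finite set $\mathcal A$, whose size is a power of two, indexing *inner codebooks* $(x(\rho,u))_{u\in\Sigma}$ of length $b$, such that a uniform $\rho\in\mathcal A$ gives independent fresh words. Use the guarded decoder for each inner codebook. For large $b$, Lemmas 5 and 6 give two properties.

**(I1)** Fix $u$ and a state block of cost at most $\Lambda+\delta$. If $\rho$ is uniform and $x(\rho,u)$ is sent, decoder $\rho$ returns $u$ with probability at least $1-\xi$.

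**(I2)** For each $\rho$ and each state block $\sigma$ there is a symbol $u^*(\rho,\sigma)$ such that, if a fresh word is sent, decoder $\rho$ returns $u^*(\rho,\sigma)$ or $\bot$ with probability at least $1-\xi$.

### 6.2 Interleavers

Let $p$ be the largest prime with $b(p+1)\le n$, and put $N=p+1$. By the prime number theorem, $bN=n-o(n)$. Arrange $bN$ positions in a grid $[b]\times[N]$, and give row $i$ the time-sharing letter $t_i$. The remaining positions carry a fixed letter and are ignored. An admissible state sequence has cost at most $\Lambda+o(1)$ on the grid.

Identify $[N]$ with the projective line over $\mathbb F_p$, on which $\mathrm{SL}_2(\mathbb F_p)$ acts 2-transitively. Consider the eight matrices consisting of
$$\begin{pmatrix}1&\pm1\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\\pm1&1\end{pmatrix}$$
and four copies of the identity. Selberg's theorem gives an absolute constant $\theta\in[1/8,1)$ with the following property [Lu, §4.4]. For any action of $\mathrm{SL}_2(\mathbb F_p)$ on a finite set, averaging over these matrices has norm at most $\theta$ on the orthogonal complement of the invariant functions.

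Let $\Gamma$ be the multiset of the $8^h$ products of $h$ such matrices, where $h=O(\log n)$ will be chosen later. An *interleaver* is a tuple $d=(\tau_1,\dots,\tau_b)\in\Gamma^b$. Its *blocks* are $\{(i,\tau_ia):i\in[b]\}$ for $a\in[N]$, and they partition the grid. There are $D=8^{hb}$ interleavers.

Call an interleaver *balanced* for $s$ if all but $\xi N$ of its blocks have cost at most $\Lambda+\delta$.

**Lemma 8.** If $b$ is large enough, then for every admissible $s$, all but a fraction $O(\theta^h+1/n)$ of the interleavers are balanced.

*Proof.* Use normalized inner products. Let $f,f'$ be mean-zero functions on $[N]$ bounded by one. The invariant functions on $[N]^2$ are constant on the diagonal and constant off it. The projection of $f\otimes f$ onto them takes the values $\|f\|^2$ and $-\|f\|^2/(N-1)$, so its squared norm is at most $1/(N-1)$. The same holds for $f'$. Therefore
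$$\mathbb E_{\tau\in\Gamma}\langle f,f'\circ\tau\rangle^2=\langle f\otimes f,\ \mathbb E_\tau(f'\otimes f')\circ\tau\rangle\le\frac1{N-1}+\theta^h.\tag{5}$$

Fix a cost coordinate and rescale it to $[0,1]$. Let $f_i$ be the cost along row $i$ minus its row mean. The cost of a uniformly random block has variance
$$b^{-2}\sum_{i,i'}\langle f_i\circ\tau_i,f_{i'}\circ\tau_{i'}\rangle.$$
By (5) and Markov's inequality, all inner products with $i\ne i'$ are at most $1/b$, except for a fraction $O(\theta^h+1/n)$ of the interleavers. The variance is then at most $2/b$.

The mean block cost equals the cost on the grid. Chebyshev's inequality and a union bound over the cost coordinates finish the proof. ∎

### 6.3 Pseudorandom tables

Each seed will have a table in $\mathcal A^N$ that assigns an inner codebook to each block. We need almost every table to look random relative to the jammer's choice and to any $L$ other tables.

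Put $\omega=2b(L+1)$. A *window system* is a family $(\Omega_a)_{a\in[N]}$ of subsets of $[N]$, each of size at most $\omega$, with every point in at most $\omega$ of them. A function $\Phi$ of $L+1$ tables is *local* for this system if $\Phi=\frac1N\sum_a\Phi_a$, where $\Phi_a\in[0,1]$ depends only on the entries indexed by $\Omega_a$.

**Lemma 9.** There is a constant $q$ with the following property. Given large $N$, a number $K\le N^{O(1)}$, and polynomially many window systems, one can compute tables $r_1,\dots,r_K\in\mathcal A^N$ in deterministic polynomial time such that the following holds. For every $\Phi$ that is local for one of the systems, all but at most $q$ indices $k_0$ satisfy
$$\big|\Phi(r_{k_0},r_{k_1},\dots,r_{k_L})-\mathbb E_{\tilde r}\Phi(\tilde r,r_{k_1},\dots,r_{k_L})\big|\le\xi\quad\text{for all }k_1,\dots,k_L\ne k_0.\tag{6}$$
Here $\tilde r$ is a uniformly random table.

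*Proof.* Pad each window to size $\omega$ with dummy coordinates of its own, and extend the tables to these coordinates. Fix a system and let $a$ be uniform in $[N]$. Let $Z_k\in\mathcal Z=\mathcal A^\omega$ be the restriction of $r_k$ to $\Omega_a$.

*Construction.* We find tables such that, for every system and every set $B$ of at most $q$ indices, each value of $Z_B$ has probability at most $2|\mathcal Z|^{-|B|}$. This implies
$$H(Z_B)\ge|B|\log|\mathcal Z|-1.\tag{7}$$

These are polynomially many conditions on pattern frequencies. For independent uniform table entries, each frequency has mean $|\mathcal Z|^{-|B|}$. It depends on $O(N)$ entries, each of which changes it by $O(1/N)$. By McDiarmid's inequality, its $2j$th central moment is $O(N^{-j})$ for every fixed $j$.

This moment is unchanged if the entries are only $2jq\omega$-wise independent. For a large constant $j$, Markov's inequality and a union bound show that any such sample space contains tables meeting all the conditions. Evaluations of bounded-degree polynomials over a field of characteristic two give such a space of polynomial size. We search it exhaustively.

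*Verification.* Given $\Phi$, round the values of each $\Phi_a:\mathcal Z^{L+1}\to[0,1]$ down to multiples of $\xi/4$. Let $\Psi$ be the rounded function at the random index $a$. It takes boundedly many values, so $H(\Psi)\le H_0$ for a constant $H_0$ independent of $q$. Choose an integer $j_0>2(H_0+1)/\xi^2$ and set $q=j_0(L+1)$.

Suppose the tuple $(k_0;k_1,\dots,k_L)$ violates (6). Replacing $Z_{k_0}$ by an independent uniform variable then changes $\mathbb E\Psi(Z_{k_0},\dots,Z_{k_L})$ by more than $\xi/2$. Pinsker's inequality gives
$$H(Z_{k_0}\mid\Psi,Z_{k_1},\dots,Z_{k_L})\le\log|\mathcal Z|-\xi^2/2.$$

Suppose there were a sequence of $j_0$ violating tuples in which no head $k_0$ occurs in an earlier tuple. Let $B$ be the set of all their indices. Reveal the variables tuple by tuple, with each head last in its tuple. The chain rule gives
$$H(Z_B)\le H_0+|B|\log|\mathcal Z|-j_0\xi^2/2,$$
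contradicting (7).

A maximal such sequence therefore involves at most $q$ indices. By maximality, the head of every violating tuple is one of them. ∎

For each choice of interleavers $d_j=(\tau_{j,1},\dots,\tau_{j,b})$, $0\le j\le L$, define the window system
$$\Omega_a=\{\tau_{j,i}^{-1}a,\ \ \tau_{0,i}^{-1}\tau_{j,i}a\ :\ 0\le j\le L,\ i\in[b]\}.\tag{8}$$
Apply Lemma 9 to these $D^{L+1}$ systems with $K=D^{L+2}$. The seeds are the indices $k\in[K]$. Assign $D^{L+1}$ seeds to each interleaver.

### 6.4 Encoder and decoder

The encoder computes the outer codeword $(u_a)_{a\in[N]}$ of the message and draws a uniform seed $k$. It places $x(r_k(a),u_a)$ in block $a$ of the interleaver of $k$. If the resulting word violates the input constraint, it sends a fixed legal word instead. The rate exceeds $R$ for large $n$.

The decoder has three steps.

1. For each seed $k$, decode every block $a$ of its interleaver with inner decoder $r_k(a)$. Call $k$ *plausible* if at most $4\xi N$ blocks return $\bot$. Re-encode the decoded blocks, filling the others with a fixed letter, to obtain a word $\hat x_k$.
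2. A plausible seed $k$ *survives* if it passes a test against every $L$ other plausible seeds $k_1,\dots,k_L$. The test accepts when $\Delta(\hat x_k,y|\hat x_{k_1},\dots,\hat x_{k_L})\le\eta/2$ and rejects when this distance exceeds $\eta$. It is implemented by rounding the joint type and consulting a constant-size table.
3. For each survivor, run the outer decoder on its inner decisions, replacing $\bot$ by a fixed symbol. Output the seed and the decoded message.

By Lemma 7 there are at most $L$ survivors. Encoding takes time $O(n)$ and decoding takes time $O(K^{L+1}n)$.

### 6.5 Error probability

Fix a message and an admissible $s$. For each seed $k$, define a word $x_k^*$ as follows. Its block $a$ is the inner codeword $x(r_k(a),u^*(r_k(a),\sigma))$, where $\sigma$ is the restriction of $s$ to that block. The word $x_k^*$ does not depend on what is transmitted.

Let $x$ be the word encoded with seed $k_0$, before any replacement by a legal word, and let $y$ be the corresponding output. For other seeds $k_1,\dots,k_L$, consider these statistics:

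- (a) the fraction of blocks of $k_0$ that are not decoded to $u_a$;
- (b) for each $j\ge1$, the fraction of blocks of $k_j$ that are decoded to neither $u^*$ nor $\bot$;
- (c) the $\nu$ entries of the joint type of $(\mathbf t,x,x^*_{k_1},\dots,x^*_{k_L},y)$.

Once the interleavers $d_0,\dots,d_L$ are fixed, the mean of each statistic over the channel noise is a fixed function of the $L+1$ tables. This function is local for (8). Indeed:

- In (a), block $a$ involves only $r_{k_0}(a)$.
- In (b), block $a$ involves $r_{k_j}(a)$ and the entries $r_{k_0}(\tau_{0,i}^{-1}\tau_{j,i}a)$.
- In (c), column $a$ involves the entries $r_{k_j}(\tau_{j,i}^{-1}a)$ for $0\le j\le L$.

Call $k_0$ *good* if its interleaver is balanced and it satisfies (6) for all these $(\nu+L+1)D^{L+1}$ functions. By Lemmas 8 and 9, the fraction of seeds that are not good is
$$O(\theta^h+1/n)+O(D^{L+1}/K)=O(\theta^h+1/n).$$

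Fix a good $k_0$. Suppose first that its table is replaced by a uniformly random one. Then $x$ has independent letters, with law $P_{t_i}$ in row $i$. Its restriction to any block of any interleaver is therefore fresh. In this experiment:

- the mean of (a) is at most $2\xi$, by balance and (I1);
- the mean of each statistic (b) is at most $\xi$, by (I2);
- the expected type in (c) is within $o(1)$ of $\mathcal J(\mathcal X^L)$, by Lemma 5(a).

By (6), restoring the actual table changes each mean by at most $\xi$. In particular, the type of the padded word $x$ is within $\nu\xi+o(1)$ of $\sum_tw_tP_t$. So $x$ is legal and is the word actually sent.

Given $x$ and $s$, the output letters are independent, and each changes any statistic by at most $1/N$. Apply McDiarmid's inequality and a union bound over the polynomially many choices of $k_1,\dots,k_L$. With probability $1-e^{-\Omega(n)}$, every statistic is within $\xi$ of its mean. On this event, (a) is at most $4\xi$, each (b) is at most $3\xi$, and
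$$\Delta(x,y\mid x^*_{k_1},\dots,x^*_{k_L})\le3\nu\xi.$$

So $k_0$ is plausible, and $\hat x_{k_0}$ differs from $x$ on at most a fraction $4\xi$ of the positions. If $k_j$ is plausible, then $\hat x_{k_j}$ differs from $x^*_{k_j}$ on at most a fraction $7\xi$. For any $L$ other plausible seeds, (4) now gives
$$\Delta(\hat x_{k_0},y\mid\hat x_{k_1},\dots,\hat x_{k_L})\le(3\nu+8+14L)\xi\le\eta/2.$$
Hence $k_0$ survives. Since $4\xi\le\zeta$, the outer decoder recovers the message.

The total error is $O(\theta^h+1/n)$. For large $\kappa$ and $\varepsilon\ge\kappa/n$, a choice $h=O(\log(1/\varepsilon))$ makes it at most $\varepsilon$. Then $K=8^{hb(L+2)}=\varepsilon^{-O(1)}$ is a power of two, and all the bounds in Theorem 3 follow. ∎

## 7. Two examples

Let $Y=X+S$ over the integers, with $X\in\{0,1\}$, $S\in\{0,1,2\}$ and $L=2$.

Under (1), raising any one of the three inputs shifts the common output law by one. Since $0\le Y\le3$, this forces $Y=x_0+x_1+x_2$. So every symmetrizing kernel outputs the sum of its two inputs.

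A finitely supported law on the integers differs from its shift. By compactness, $\min_QI(X;Y)>0$ whenever $0<\Pr(X=1)<1$. Let $I_0>0$ be this minimum for $\Pr(X=1)=1/4$. By symmetry it is also the minimum for $3/4$.

### 7.1 Both bounds of [SG] can be loose

Take $\ell(s)=s^2$ and the input constraint $\Pr(X=1)\le1/4$. For a Bernoulli($p$) input,
$$\lambda(p)=2p+2p^2=4p-2p(1-p),$$
so $\Lambda^*=1$.

For $5/8\le\Lambda<1$, no single legal input law has $\lambda(p)>\Lambda$. The lower bound of [SG] therefore gives no positive rate. But profiles with every $p_t\in(0,1)$ close to $0$ or $1$ can have $\lambda(\pi)>\Lambda$, so $C_2(\Lambda)>0$.

On the other hand, $\lambda(\pi)>\Lambda$ forces $\sum_tw_tp_t(1-p_t)<(1-\Lambda)/2$. Hence $H(X|T)\to0$ uniformly over these profiles as $\Lambda\uparrow1$, and Theorem 1 gives $C_2(\Lambda)\to0$.

The upper bound of [SG] charges the jammer for the worst coupling of its inputs. For $p=1/4$ that cost is $1$, so their bound stays at least $I_0$ for all $\Lambda<1$.

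### 7.2 The critical budget is a real exception

**Proposition 10.** Take $\ell(s)=\mathbf 1\{s=1\}$ and no input constraint. Then $\Lambda^*=1/2$ and every profile is $\frac12$-symmetrizable, but $C_2(1/2)\ge I_0>0$.

*Proof.* Here $\lambda(p)=2p(1-p)$, which gives the first two claims.

Fix $0<R<I_0$ and an even integer $h$. Let $T$ be uniform on the vectors in $\{\pm1\}^h$ with sum zero. For each *class* $j\in[h]$, take the profile $\Pr(X=1|T=t)=\frac12+\frac14t_j$. Conditionally independent inputs from two different classes disagree with probability
$$\frac12+\frac1{8(h-1)}>\frac12.$$

Use the construction of Section 4 with $n$ seeds in each class. Draw each codebook, and test each candidate, using the profile of its own class. Output the survivors if there are at most two.

The proof of (3) used neither non-symmetrizability nor the law of the competing codebooks. So, with probability tending to one over the codebooks, the transmitted candidate survives with probability $1-o(1)$, uniformly in $(s,m)$.

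The proof of Lemma 7 now shows that, for small $\eta$, any three survivors lie in one class. Otherwise a common law for the three tests would give kernels satisfying (1). One of these kernels would output the sum of two conditionally independent inputs from different classes, at cost above $1/2$. Thus, when the transmitted candidate survives, an error requires another candidate in its own class.

Fix $(s,m)$. Let $q_j$ be the probability of such a candidate when the transmitted seed is uniform in class $j$. It depends only on the codebooks of class $j$, so the $q_j$ are independent. Lemma 5(b) with $r=(R+I_0)/2$ gives $\mathbb Eq_j\le e^{-2c'n}$ for large $n$, where $c'=(I_0-R)/8$. Hence $\Pr[q_j>e^{-c'n}]\le e^{-c'n}$.

Take a union bound over $(s,m)$ and over sets of classes. It gives a constant $j_1$, independent of $h$, such that with probability tending to one, every $(s,m)$ has at most $j_1$ classes with $q_j>e^{-c'n}$. The error is then at most $j_1/h+o(1)$. Letting $h$ grow slowly with $n$ shows that $R$ is achievable. ∎

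So the formula of Theorem 1 can fail at $\Lambda^*$. The example also shows that the zero-capacity theorem of [ZJB] needs the strict slack in the cost that its proof assumes. A general formula at the critical budget remains open.
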